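\documentclass{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\Large\bf Elementary proofs of Hamilton's Harnack inequality and the
$W$-entropy formula on complete Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{115mm}
{\bf Abstract}. We give short proofs of two theorems of X.-D. Li for the Witten
Laplacian on a complete manifold: the improved Hamilton Harnack inequality, and
the $W$-entropy formula with its rigidity statement. Both proofs use the Bochner
formula and integration by parts against a Lipschitz cut-off function. They need
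no a priori gradient bound, no heat kernel estimate and no stochastic analysis.
\end{minipage}
\end{center}

\section{Introduction}

Hamilton's Harnack inequality \cite{H} controls the gradient of a bounded
positive solution of the heat equation by the size of the solution. It says that
if $M$ is a closed manifold with $Ric\geq -K$, $K\geq 0$, and if $0<u\leq A$
solves $\partial_tu=\Delta u$, then
\begin{equation}\label{Ham}
|\nabla\log u|^2\leq\left(\frac1t+2K\right)\log(A/u).
\end{equation}
Kotschwar \cite{Ko} showed that completeness is enough. X.-D. Li \cite{Li16}
obtained a sharper inequality for the Witten Laplacian. He then estimated the
derivatives of the logarithm of the heat kernel, and used these estimates to
prove a $W$-entropy formula of the type found by Perelman \cite{P} and Ni
\cite{Ni}.

On a closed manifold each of these two theorems is a short computation. On a
complete manifold the difficulty is to control the solution at infinity. Our aim
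is to show that no such control is needed in advance: in both cases there is a
superlinear term of the right sign which absorbs the error made by a cut-off.

Throughout, $(M,g)$ is a connected complete Riemannian manifold of dimension
$n$, $\phi\in C^2(M)$, $d\mu=e^{-\phi}d{\rm vol}$, and
$L=\Delta-\nabla\phi\cdot\nabla$. The Bakry-Emery Ricci tensors are
\[
Ric(L)=Ric+\nabla^2\phi,\qquad
Ric_{m,n}(L)=Ric(L)-\frac{\nabla\phi\otimes\nabla\phi}{m-n},
\]
where $n\leq m<\infty$. The value $m=n$ is allowed only for constant $\phi$, and
terms with denominator $m-n$ are then omitted. The Bochner formula \cite{BE}
reads
\begin{equation}\label{Boch}
\Gamma_2(v):=\tfrac12L|\nabla v|^2-\nabla v\cdot\nabla Lv
=|\nabla^2v|^2+Ric(L)(\nabla v,\nabla v).
\end{equation}

The first result we prove is Theorem 1.1 of \cite{Li16}.

\begin{theorem}\label{A}
Assume $Ric(L)\geq-K$ with $K\geq0$. If $u$ is a bounded positive solution of
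$\partial_tu=Lu$ on $(0,\infty)\times M$ and $A=\sup u$, then
\begin{equation}\label{Har}
|\nabla\log u|^2\leq\frac{2K}{1-e^{-2Kt}}\log(A/u)
\end{equation}
on $(0,\infty)\times M$. For $K=0$ the coefficient is $1/t$.
\end{theorem}

The coefficient equals $2K+2K/(e^{2Kt}-1)\leq 2K+1/t$, so \eqref{Ham} follows.

The second result is Theorem 1.6 of \cite{Li16}. The bounds assumed there on the
Riemann tensor, on $\nabla\phi$ and on their derivatives play no role in our
proof, so we leave them out.

\begin{theorem}\label{B}
Assume $Ric_{m,n}(L)\geq-K$ with $K\geq0$. Write the heat kernel of $L$ with
pole $o\in M$ as $u=p_t(o,\cdot)=(4\pi t)^{-m/2}e^{-f}$, and set
\[
W_m(u,t)=\int_M\left(t|\nabla f|^2+f-m\right)u\,d\mu.
\]
Then $W_m$ is of class $C^1$ in $t$, and for every $t>0$
\begin{align}
\frac{dW_m}{dt}={}&-2t\int_M\left(\Big|\nabla^2f-\frac g{2t}\Big|^2
+Ric_{m,n}(L)(\nabla f,\nabla f)\right)u\,d\mu\nonumber\\
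&-\frac{2t}{m-n}\int_M\left(\nabla\phi\cdot\nabla f+\frac{m-n}{2t}\right)^2u\,d\mu,
\label{W}
\end{align}
all integrals being absolutely convergent. If $Ric_{m,n}(L)\geq0$, then $W_m$ is
non-increasing and the following are equivalent:
\begin{itemize}
\item[(i)] $W_m$ attains its minimum at some $t_0>0$;
\item[(ii)] $dW_m/dt$ vanishes at some $t_0>0$;
\item[(iii)] $M$ is isometric to $\mathbb R^n$, $m=n$, $\phi$ is constant, and
$u\,d\mu=(4\pi t)^{-n/2}e^{-|x-o|^2/4t}dx$ for all $t>0$.
\end{itemize}
\end{theorem}

\begin{remark}{\rm
The proofs of \eqref{Ham} and \eqref{Har} in \cite{H,Ko,Li16} work with
$|\nabla u|^2/u$. Kotschwar first proves a Bernstein-Shi gradient estimate, in
order to apply the maximum principle of Karp and Li. The first proof in
\cite{Li16} takes expectations in It\^o's formula, which requires non-explosion
of the diffusion and the martingale property of a stochastic integral. The
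second quotes the reverse logarithmic Sobolev inequality (see \cite{BL06}) and
applies to solutions given by the heat semigroup. We take the square root of
\eqref{Har} instead. The difference $h$ of the two sides, suitably normalized,
satisfies $(\partial_t-L)h\leq-\kappa h^2$ where it is positive, and one energy
estimate then gives $h\leq0$, whatever the growth of $h$.}
\end{remark}

\begin{remark}{\rm
In \cite{Li12,Li16}, formula \eqref{W} rests on two-sided Gaussian bounds and on
estimates of higher derivatives of $\log p_t$. On RCD spaces, Kuwada and Li
\cite{KL} proved monotonicity and rigidity by optimal transport, and Brena
\cite{Br} proved the formula itself; see also \cite{LZ}. So the removal of
bounded geometry is not new. Brena uses Gaussian bounds for the kernel and its
derivatives, together with cut-off functions of bounded Laplacian. Our proof
uses none of these, nor the Li-Yau inequality, nor Theorem \ref{A}. For complete
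Ricci flows of unbounded curvature, Huang and Peng \cite{HP} recently obtained
the monotonicity of $W$, as an inequality of measures, by a different method.}
\end{remark}

Theorem \ref{A} is proved in Section 2. Section 3 establishes the two entropy
dissipation formulas, and Section 4 deduces Theorem \ref{B} from them.

\section{Hamilton's Harnack inequality}

Fix $o\in M$ and let $r=d(o,\cdot)$. For $0<\eps\leq1$ put
\[
\eta=\min\{1,(2-\eps r)_+\}.
\]
This function has compact support because $M$ is complete. It satisfies
$|\nabla\eta|\leq\eps$, and $\eta\uparrow1$ as $\eps\downarrow0$.

The coefficients of $L$ are $C^1$ and independent of time. By interior Schauder
estimates, a solution $u$ of $\partial_tu=Lu$ and its time derivatives have
jointly continuous space derivatives up to order two. Since
$\Delta u=\partial_tu+\nabla\phi\cdot\nabla u$ is $C^1$, we also have
$u(t)\in W^{3,2}_{loc}$ for each $t>0$. Formulas involving third derivatives are
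understood almost everywhere on $M$.

We need one well-known volume bound (see \cite{WW}), whose proof we recall.

\begin{lemma}\label{vol}
If $Ric(L)\geq-K$ and $c=K+1$, then $\int_Me^{-cr^2}d\mu<\infty$.
\end{lemma}
{\it Proof}. Off the cut locus, write $d\mu=J\,dr\,d\sigma$ in polar coordinates
at $o$. Then $\partial_r\log J=Lr$, and \eqref{Boch} with $v=r$ gives
$\partial_rLr\leq K$. Integrating twice from a small geodesic sphere, we get
$\log J\leq C+Cr+Kr^2/2$ outside that sphere. \hfill$\square$

\medskip
\noindent{\bf Proof of Theorem \ref{A}}. It suffices to treat $u(t+\delta)$ and
$A+\delta$ in place of $u(t)$ and $A$, and then to let $\delta\downarrow0$. So
we assume that $u$ is regular up to $t=0$ and that $u<A$. Fix $T>0$ and define
\[
a(t)=\Big(\int_0^te^{-2Ks}ds\Big)^{1/2},\qquad \Phi(y)=y\sqrt{\log(A/y)},\qquad
h=a|\nabla u|-\Phi(u).
\]
We must show that $h\leq0$ on $[0,T]\times M$. Note that $h(0)<0$. For $t>0$ and
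$0<y<A$ we have $a^2\leq t$, $0<\Phi\leq A$, and
\[
a'+Ka=\frac1{2a},\qquad
\Phi\Phi''=-\frac12-\frac1{4\log(A/y)}\leq-\frac12.
\]

{\it Step 1: a differential inequality}. On the open set $\{\nabla u\neq0\}$,
which contains $\{h\geq0\}$, formula \eqref{Boch} and Kato's inequality
$|\nabla|\nabla u||\leq|\nabla^2u|$ give
\[
|\nabla u|\,(\partial_t-L)|\nabla u|=\big|\nabla|\nabla u|\big|^2-\Gamma_2(u)
\leq K|\nabla u|^2.
\]
Also $(\partial_t-L)\Phi(u)=-\Phi''(u)|\nabla u|^2$. Since $a|\nabla u|\geq h$,
it follows that on $\{h>0\}$
\begin{equation}\label{abs}
(\partial_t-L)h\leq\frac{|\nabla u|}{2a}-\frac{|\nabla u|^2}{2\Phi(u)}
=-\frac{|\nabla u|\,h}{2a\Phi(u)}\leq-\kappa h^2,\qquad \kappa:=\frac1{2TA}.
\end{equation}

{\it Step 2: an energy estimate}. Let $z=h_+$, and suppose that $z(s)\equiv0$
for some $s\in[0,T)$. Put $b=\min\{T,s+\frac1{4c}\}$ and, for $s\leq t<b$,
\[
\xi=\frac{r^2}{8(b-t)},\qquad \theta=\eta^3e^{-\xi}.
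\]
Then $2\xi\geq cr^2$ and $\partial_t\xi=2|\nabla\xi|^2$, and the latter gives
$\theta\,\partial_t\theta+|\nabla\theta|^2\leq18\eps^2\eta^4e^{-2\xi}$.

At each time, $\theta^2z$ is Lipschitz with compact support in
$\{\nabla u\neq0\}$. Multiply \eqref{abs} by it and integrate by parts. As
$\nabla(\theta^2z)\cdot\nabla z=|\nabla(\theta z)|^2-z^2|\nabla\theta|^2$, we
obtain
\begin{align*}
\frac12\frac d{dt}\int_M\theta^2z^2d\mu
&\leq\int_M\left[(\theta\,\partial_t\theta+|\nabla\theta|^2)z^2
-\kappa\theta^2z^3\right]d\mu\\
&\leq\int_M\left[18\eps^2(\eta^2z)^2-\kappa(\eta^2z)^3\right]e^{-2\xi}d\mu\\
&\leq\frac{(18\eps^2)^3}{\kappa^2}\int_Me^{-cr^2}d\mu.
\end{align*}
The last line uses $\alpha y^2-\kappa y^3\leq\alpha^3/\kappa^2$ for
$\alpha,y\geq0$, and it is finite by Lemma \ref{vol}. Integrating from $s$ to
$t$ and letting $\eps\downarrow0$, we find $z(t)\equiv0$ for $s\leq t<b$, and by
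continuity for $t=b$. Starting from $s=0$, we reach $T$ in finitely many such
steps. \hfill$\square$

\begin{remark}{\rm
The comparison of $|\nabla u|$ with a concave function of $u$ is in the spirit
of Bakry and Ledoux \cite{BL96}. Indeed, we only used $0<\Phi\leq A$ and
$\Phi\Phi''\leq-1/2$. If $U$ is the Gaussian isoperimetric function, for which
$UU''=-1$, the choice $\Phi(y)=AU(y/A)/\sqrt2$ gives their bound
$\sqrt2\,a|\nabla u|\leq AU(u/A)$. The weight $e^{-\xi}$ is the usual one in
uniqueness proofs for the heat equation \cite[Chapter 11]{G}. The use of an
absorption term to dispense with growth conditions goes back to Keller and
Osserman, and in integral form to Brezis \cite{Bz}. A pointwise maximum
principle of this kind along the Ricci flow appears in \cite[Section 2.1]{HP}.}
\end{remark}

\section{Entropy dissipation formulas}

From now on $Ric_{m,n}(L)\geq-K$, and $u$, $f$ are as in Theorem \ref{B}. We use
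only the following properties of the heat kernel. They come with its
construction and involve no curvature assumption (see \cite[Chapters 7, 8]{G}).
\begin{itemize}
\item The kernel $p_t$ of $P_t=e^{tL}$ is positive and symmetric,
$\int_Mp_t(x,\cdot)d\mu\leq1$, and $P_t$ is strongly continuous on $L^1(\mu)$.
\item For $0<s<t$, $u(s)$ lies in the $L^2(\mu)$-domain of $L$ and
$u(t)=P_{t-s}u(s)$. Hence $Lu(t)=P_{t-s}Lu(s)$.
\item $\int_M\chi u\,d\mu\to\chi(o)$ as $t\downarrow0$, for every
$\chi\in C_c(M)$.
\end{itemize}

We write $\av v=\int_Mvu\,d\mu$, which is a function of $t$, and set
\[
F=|\nabla f|^2,\qquad G=\Gamma_2(f)+KF,\qquad q=\frac{Lu}u=F-Lf.
\]
By \eqref{Boch} and the curvature assumption,
$G\geq|\nabla^2f|^2+(\nabla\phi\cdot\nabla f)^2/(m-n)$. With the Cauchy-Schwarz
inequality this gives
\begin{equation}\label{G}
|\nabla^2f|^2\leq G,\qquad (Lf)^2\leq mG.
\end{equation}
The Fisher information is $I=\av F$. Since we do not yet know that it is finite,
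we begin with
\[
I_\eps=\av{\eta^4F},\qquad X_\eps=\av{\eta^4F^2},\qquad Y_\eps=\av{\eta^4G}.
\]
The next lemma says that the dissipation $Y_\eps$ controls the cut-off error.

\begin{lemma}\label{key}
There is a constant $C_0=C_0(m)$ such that, for all $t>0$,
\begin{gather}
I_\eps^2\leq X_\eps\leq C_0(1+Y_\eps),\label{k1}\\
|I_\eps'+2Y_\eps-2KI_\eps|\leq C_0\,\eps\,(1+Y_\eps).\label{k2}
\end{gather}
\end{lemma}
{\it Proof}. We use H\"older's inequality together with $\av1\leq1$. It gives
$I_\eps^2\leq X_\eps$ at once. Since $\nabla u=-u\nabla f$, integration by parts
and \eqref{G} give
\begin{align*}
X_\eps=-\int_M\eta^4F\,\nabla f\cdot\nabla u\,d\mu
&=\av{\eta^4\big(F\,Lf+2\nabla^2f(\nabla f,\nabla f)\big)
+4\eta^3F\,\nabla\eta\cdot\nabla f}\\
&\leq(\sqrt m+2)X_\eps^{1/2}Y_\eps^{1/2}+4\eps X_\eps^{3/4}.
\end{align*}
Young's inequality now yields \eqref{k1}.

Next, $\partial_t\nabla f=-\nabla q=\nabla Lf-\nabla F$, so
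$(\partial_t-L)F=-2\Gamma_2(f)-2\nabla f\cdot\nabla F$. Hence
$(\partial_t-L)(uF)=-2u\Gamma_2(f)$. Integrating this against $\eta^4$, we get
\[
I_\eps'+2Y_\eps-2KI_\eps=-4\av{\eta^3\nabla\eta\cdot(\nabla F-F\nabla f)}.
\]
As $|\nabla F|\leq2\sqrt{GF}$, the right side is at most
$8\eps Y_\eps^{1/2}X_\eps^{1/4}+4\eps X_\eps^{3/4}$ in absolute value. So
\eqref{k2} follows from \eqref{k1}, after enlarging $C_0$. \hfill$\square$

\begin{proposition}\label{fisher}
We have $I(t)\leq C(1+1/t)$ with $C=C(m,K)$. Moreover $I\in C^1(0,\infty)$, and
for every $t>0$
\[
\av{F^2+G+q^2}<\infty,\qquad I'=-2\av{\Gamma_2(f)}.
\]
\end{proposition}
{\it Proof}. {\it Step 1: finiteness}. Let $C_0\eps\leq1/2$. By \eqref{k1},
$2KI_\eps\leq\frac12(1+Y_\eps)+2K^2C_0$. Thus \eqref{k2}, and then \eqref{k1}
again, give a constant $C=C(m,K)$ with
\begin{equation}\label{ode}
I_\eps'+Y_\eps\leq C,\qquad I_\eps'\leq C-I_\eps^2/C.
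\end{equation}
For $s>0$, the function $y=C+C/(t-s)$ satisfies $y'>C-y^2/C$ on $(s,\infty)$ and
tends to $\infty$ as $t\downarrow s$. Hence $I_\eps\leq y$ there. Letting
$s\downarrow0$ and $\eps\downarrow0$ proves $I\leq C(1+1/t)$.

Integrating the first inequality in \eqref{ode} and letting $\eps\downarrow0$,
we get $\int_s^t\av G\leq I(s)+C(t-s)$. So $\av G$ is finite at almost every
time. At such times $\av{F^2}$ is finite by \eqref{k1}, and so is $\av{q^2}$,
because $q^2\leq2F^2+2mG$.

{\it Step 2: $w=\sqrt u\,q$ is continuous from $(0,\infty)$ to $L^2(\mu)$}. Let
$s$ be a time at which $\av{q^2}<\infty$. For $t>s$, the Cauchy-Schwarz
inequality for the kernel of $P_{t-s}$ gives
\[
w(t)^2=\frac{(P_{t-s}Lu(s))^2}{P_{t-s}u(s)}\leq P_{t-s}\big(w(s)^2\big).
\]
The right side is continuous in $t$ with values in $L^1(\mu)$, and $w$ is
pointwise continuous. By dominated convergence, in the form which allows
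majorants converging in $L^1$, $w$ is $L^2$-continuous on $(s,\infty)$. By
Step 1, $s$ can be taken arbitrarily small.

{\it Step 3: the formula at every time}. We have
$\partial_t(uF)=uqF+2\nabla u\cdot\nabla q$. Integration by parts gives a second
expression for $I_\eps'$:
\begin{equation}\label{second}
I_\eps'=\av{\eta^4(qF-2q^2)}+8\av{\eta^3q\,\nabla\eta\cdot\nabla f}.
\end{equation}
The last term is at most $8\eps\|w\|_2\sqrt I$ in absolute value. Let $t$ range
over a compact interval in $(0,\infty)$. There $\|w\|_2$ and $I$ are bounded, so
\eqref{second} and \eqref{k1} give $|I_\eps'|\leq C_1(1+Y_\eps)^{1/2}$, with
$C_1$ independent of $t$ and $\eps$. Since $Y_\eps\leq C+|I_\eps'|$ by
\eqref{ode}, the quantities $Y_\eps$, $X_\eps$ and $I_\eps'$ are bounded
uniformly in $t$ and $\eps$. In particular $\av{G+F^2}$ is locally bounded.

We can now let $\eps\downarrow0$ in \eqref{k2} and in \eqref{second}. For every
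$t>0$,
\[
\lim_{\eps\downarrow0}I_\eps'=-2\av{\Gamma_2(f)}
=\int_Mw\,\sqrt u\,F\,d\mu-2\|w\|_2^2.
\]
The curve $t\mapsto\sqrt u\,F$ is pointwise continuous and locally bounded in
$L^2(\mu)$, hence weakly continuous. By Step 2, the right side is therefore
continuous in $t$. Bounded convergence in
$I_\eps(t)-I_\eps(s)=\int_s^tI_\eps'$ completes the proof. \hfill$\square$

\begin{proposition}\label{entropy}
For every $t>0$ we have $\av1=1$, $\av{Lf}=I$ and $u\log u\in L^1(\mu)$. The
entropy $H=-\int_Mu\log u\,d\mu$ satisfies $H'=I$.
\end{proposition}
{\it Proof}. By Proposition \ref{fisher}, $N(t)=\int_0^t\sqrt I$ is finite. If
$\chi$ is Lipschitz with compact support, then
\[
\av\chi'=\av{\chi q}=\av{\nabla\chi\cdot\nabla f},\qquad
\lim_{t\downarrow0}\av\chi=\chi(o).
\]
For $\chi=\eta$ we get $|\av\eta-1|\leq\eps N$ and
$|\av{\eta q}|\leq\eps\sqrt I$. Hence $\av1=1$ and $\av q=0$, and the latter
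means $\av{Lf}=I$.

For $\chi=\rho^2$ with $\rho=\min\{r,(R-r)_+\}$, we get
$\av{\rho^2}'\leq2\av{\rho^2}^{1/2}\sqrt I$, and so $\av{\rho^2}\leq N^2$.
Letting $R\to\infty$ gives $\av{r^2}\leq N^2$. The inequality $\log y\leq y$,
applied to $e^{-cr^2}/u$ and to $u$, shows that
\[
-cr^2u-e^{-cr^2}\leq u\log u\leq u^2.
\]
Lemma \ref{vol} applies because $Ric(L)\geq Ric_{m,n}(L)$, so
$u\log u\in L^1(\mu)$.

Finally let $\beta_k(y)=\max\{-k,\min\{\log y,k\}\}$ and
$B_k(y)=\int_0^y\beta_k$. Then
\[
\frac d{dt}\int_M\eta B_k(u)\,d\mu
=-\av{\eta F\,1_{\{|\log u|<k\}}}+\av{\beta_k(u)\nabla\eta\cdot\nabla f},
\]
and the last term is at most $k\eps\sqrt I$ in absolute value. Integrate over
$[s,t]\subset(0,\infty)$, let $\eps\downarrow0$, and then let $k\to\infty$.
Since $|B_k(u)|\leq u+u|\log u|$ and $B_k(u)\to u\log u-u$, we obtain
$H(t)-H(s)=\int_s^tI$. As $I$ is continuous, $H'=I$. \hfill$\square$

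\begin{remark}{\rm
On closed manifolds, $H'=I$ and $I'=-2\av{\Gamma_2(f)}$ are the formulas of
Bakry and Emery \cite{BE}. Inequality \eqref{k1} is a weighted and localized
form of the Euclidean bound
$\int u|\nabla\log u|^4\leq(2+\sqrt n)^2\int u|\nabla^2\log u|^2$, and is proved
by the same integration by parts; see Winkler \cite{Wi}, and Lions and Villani
\cite{LV} for an earlier inequality of this type. The idea of bounding moments
by the Fisher information is due to Nash \cite{Na}.}
\end{remark}

\section{Proof of Theorem \ref{B}}

What remains is the algebra of \cite{Ni,Li12,Li16}. By Proposition
\ref{entropy},
\[
W_m=tI+H-\frac m2\log(4\pi t)-m.
\]
By Propositions \ref{fisher} and \ref{entropy}, this function is $C^1$ and
\[
\frac{dW_m}{dt}=tI'+2I-\frac m{2t}
=-2t\av{\Gamma_2(f)-\frac{Lf}t+\frac m{4t^2}}.
\]
By \eqref{Boch}, the function inside the brackets equals
\[
\Big|\nabla^2f-\frac g{2t}\Big|^2+Ric_{m,n}(L)(\nabla f,\nabla f)
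+\frac1{m-n}\left(\nabla\phi\cdot\nabla f+\frac{m-n}{2t}\right)^2.
\]
Each of these three terms is at least $-KF$, and their sum is integrable for
$u\,d\mu$. So each term is integrable, and \eqref{W} is proved.

Now let $Ric_{m,n}(L)\geq0$. The three terms are then non-negative, so $W_m$ is
non-increasing. Clearly (i) implies (ii). Under (iii) we have $\nabla^2f=g/2t$
and $Ric_{m,n}(L)=0$, so $W_m$ is constant and (i) holds.

Assume (ii). The three terms are continuous, so they vanish identically at time
$t_0$. In particular $\nabla^2f=g/2t_0$. It is classical that $M$ is then
Euclidean \cite{T}, and we recall why. Along unit speed geodesics $f''=1/2t_0$.
Thus $f\geq f(o)-|\nabla f(o)|r+r^2/4t_0$, and $f$ attains its minimum at some
point $x_0$. On every unit speed geodesic $\gamma$ from $x_0$,
\[
f(\gamma(s))=f(x_0)+s^2/4t_0.
\]
Comparison with a minimizing geodesic to $\gamma(s)$ gives
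$d(x_0,\gamma(s))=s$ for all $s\geq0$. So $x_0$ has empty cut locus, and
$\varrho=d(x_0,\cdot)$ satisfies $\nabla^2\varrho^2=2g$. In polar coordinates
$g=d\varrho^2+g_\varrho$, this reads
$\varrho\,\partial_\varrho g_\varrho=2g_\varrho$. Hence $\varrho^{-2}g_\varrho$
equals its limit at $\varrho=0$, the round metric, and $M$ is isometric to
$\mathbb R^n$.

If $m>n$, the third term at $x_0$ would equal $(m-n)/4t_0^2>0$, because
$\nabla f(x_0)=0$. Therefore $m=n$, $\phi$ is constant, and $u\,d\mu$ is the
Euclidean heat kernel measure. This is (iii). \hfill$\square$

\end{document}
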